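\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dL}{\textsf{dL}}
\newcommand{\ode}[1]{x'=f(x)\,\&\,#1}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\nx}{{\bigcirc}}
\newcommand{\Cone}{\mathrm{Cone}}
\newcommand{\Step}{\mathrm{Step}}
\newcommand{\Prog}{\mathrm{Prog}}
\newcommand{\Rexp}{\R_{\exp}}
\newcommand{\Ranexp}{\R_{\mathrm{an},\exp}}

\title{Differential Equation Invariance Axiomatization\\ Beyond Noetherian Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
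This article proves that the differential equation axioms of differential dynamic logic are complete, relative to arithmetic, for invariants described by arbitrary real analytic functions. The same holds for all smooth functions whose restrictions to bounded boxes lie in an o-minimal structure. The completeness theorem of Platzer and Tan needs a finite rank identity among Lie derivatives, which Noetherian functions supply. No such identity is assumed here. Instead, local progress is characterized by a first-order formula whose shape depends only on the dimension of the system.

Smoothness alone is not enough. In a suitable smooth term language, a true semialgebraic invariant of a three-dimensional system has no proof, even from all true arithmetic of that language.
\end{abstract}

\section{Introduction}

An invariant of an ordinary differential equation (ODE) is a set that its solutions never leave. Solutions are rarely expressible in the language in which the ODE is written. A complete logic for invariants must therefore turn a statement about solutions into a statement about the given functions alone.

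Platzer and Tan~\cite{PT} achieved this in differential dynamic logic (\dL) for Noetherian functions, such as polynomials, $\exp$, $\sin$, and $\cos$. Real induction reduces invariance to \emph{local progress}, the question whether a solution immediately enters a given set. Local progress is then read off the first nonzero Lie derivative. For this test to be a finite formula, every term $e$ must satisfy, along every ODE, an identity
\begin{equation}\label{eq:rank}
 e^{(N)}=\sum_{i<N} g_i\,e^{(i)}
\end{equation}
between its Lie derivatives $e^{(i)}$, with terms $g_i$ as cofactors. They close by asking whether completeness is possible only for Noetherian functions~\cite[Section 9]{PT}.

Identity~\eqref{eq:rank} is a real restriction. Along $x'=1$, it forces a term with a zero of order at least $N$ to vanish identically. This excludes every bump function and every analytic function with zeros of unbounded order. This article removes the identity and makes the following contributions:
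\begin{enumerate}
\item \dL{} is complete, relative to arithmetic, for proving and disproving semianalytic invariants with semianalytic domain constraints in every \emph{tame} term language (Theorem~\ref{thm:main}). Tame languages include all languages of real analytic functions, so all Noetherian ones. They may also contain flat functions such as $e^{-1/x^2}$.
\item In these languages, local progress is provably equivalent to an instance of one first-order formula schema per dimension (Theorem~\ref{thm:lp}). No rank or ideal is computed. In o-minimal languages, both results hold for all first-order formulas.
\item Invariance is decidable for locally Lipschitz vector fields definable in any decidable o-minimal structure, in particular for semialgebraic ones (Corollary~\ref{cor:dec}).
\item The natural strongest statement, completeness for \emph{all} smooth term languages, is false. No additional axioms that are sound for smooth functions can repair it (Theorem~\ref{thm:inc}).
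\end{enumerate}

The proof replaces induction on the order of vanishing by induction on dimension. A solution is trapped in a definable tube around a set that it follows closely. It can leak out only at the edge of that set. The edge has smaller dimension, so at most $n+1$ tubes are needed for $n$ variables and a clock.

The tubes are described with quantifiers, so the axioms of~\cite{PT} are instantiated with first-order formulas. The resulting progress formulas also have quantifiers, unlike those of~\cite{PT}. Proposition~\ref{prop:qf} shows that the latter cannot be avoided.

\section{Background: Differential Dynamic Logic}

This section fixes notation, lists the reasoning principles taken from~\cite{PT}, and defines tameness.

\subsection{Syntax and Semantics}

Terms are built from variables, rational constants, $+$, $\cdot$, and a set of function symbols with fixed interpretations. This set may be infinite. Two conditions of~\cite{PT} are assumed throughout:
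\begin{itemize}
\item[(S)] Each function symbol denotes a $C^\infty$ function $\R^k\to\R$.
\item[(P)] Each partial derivative of each function symbol is represented by a term.
\end{itemize}
Their third condition (R), that identities~\eqref{eq:rank} can be computed and proved, is \emph{not} assumed.

The letters $P,Q,R,U,W,F$ denote first-order formulas without modalities or differentials, and also the sets they define. Quantifier-free ones are \emph{semianalytic}. The formula $[\ode{Q}]\phi$ says that $\phi$ holds at the end of every solution that stays in $Q$ throughout, and $\dia{\ode{Q}}\phi$ is its dual. The formula $P$ is an \emph{invariant} if $P\to[\ode{Q}]P$ is valid.

As in~\cite{PT}, every ODE has a clock, which the differential ghost axiom adds if necessary. Thus $x=(x_0,\dots,x_n)$ and $f_0=1$, or $f_0=-1$ after time reversal. With fresh variables $y$, put
\[
 \nx_f P\;\equiv\;\dia{\ode{P\lor x=y}}\,x\neq y .
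\]
In a state with $x=y$, this says that the solution lies in $P$ at all sufficiently small positive times.

\subsection{Axiomatization}

The calculus is that of~\cite{PT}. Its base includes first-order logic, real closed field arithmetic, the modal axiom K with generalization, the Barcan axiom, and differential weakening DW, which is $[\ode{Q}]Q$. Axiom V keeps \emph{constant} assumptions, those without free occurrences of $x$, along an ODE. The following axioms and derived principles are from~\cite[Sections 2, 5 and Appendix A]{PT}:
\begin{align*}
\text{dI}\quad & \frac{Q\vdash e^{(1)}\ge0}{e\ge0\vdash[\ode{Q}]\,e\ge0}\\
\text{Cont}\quad & x=y\to\big(\dia{\ode{e>0}}\,x\ne y\leftrightarrow e>0\big)\\
\text{Uniq}\quad & \dia{\ode{Q\land R}}P\leftrightarrow\dia{\ode{Q}}P\land\dia{\ode{R}}P\\
\text{DR}\quad & [\ode{R}]Q\to\big(\dia{\ode{R}}P\to\dia{\ode{Q}}P\big)\\
\lnot\nx_{\to}\quad & x=y\to(\nx_fP\to\lnot\nx_f\lnot P)\\
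\text{rfl}\quad & \forall x\,(P\to[\ode{Q}]P)\leftrightarrow\forall x\,(\lnot P\to[x'=-f(x)\,\&\,Q]\lnot P)\\
\text{rI\&}\quad & \frac{x=y,P,Q,\nx_fQ\vdash\nx_fP\qquad x=y,\lnot P,Q,\nx_{-f}Q\vdash\nx_{-f}\lnot P}{P\vdash[\ode{Q}]P}
\end{align*}
Rule rI\& retains constant assumptions. By convention, \cite{PT} writes these schemata for semianalytic formulas. Their soundness proofs and derivations use only that the formulas are differential-free, and never use (R). Here they range over first-order formulas, as is usual in \dL~\cite{P17,PQ}.

A formula \emph{derives} if it has a proof in this calculus. It \emph{derives relative to arithmetic} if it has a proof from valid first-order formulas of the term language.

\subsection{Tame Term Languages}

An expansion $\mathcal R$ of the real ordered field is \emph{o-minimal} if its definable subsets of $\R$ are finite unions of points and intervals. Definability allows real parameters. Examples are the real field, the exponential field $\Rexp$, and its expansion $\Ranexp$ by all restrictions of analytic functions to compact boxes~\cite{DM}.

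\begin{definition}[Tameness]
A term language is \emph{tame} if there is an o-minimal $\mathcal R$ that defines the restriction of each function symbol to each bounded box. A formula is then \emph{tame} if $\mathcal R$ defines its intersection with each bounded box.
\end{definition}

Terms map bounded sets to bounded sets. Hence all semianalytic formulas of a tame language are tame, and so are all formulas whose quantifiers are bounded by terms. If $\mathcal R$ defines the function symbols globally, then every first-order formula is tame.

\begin{example}[Tame languages without rank]\label{ex:tame}
Every language of real analytic functions is tame. One may include, with their derivatives, the function $1/\Gamma$, which is not Noetherian by H\"older's theorem, or an entire function with a zero of order $j$ at each positive integer $j$, which violates~\eqref{eq:rank}.

A single symbol already suffices to violate~\eqref{eq:rank}. Let $b(x)=e^{-1/x}/x$ for $x>0$ and $b(x)=0$ otherwise. This function is smooth and flat at $0$. It satisfies (P) because its derivative is $27\,b(3x)^3-4\,b(2x)^2$. It is definable in $\Rexp$, so adding it to any analytic language gives a tame language.
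\end{example}

The proofs use $C^p$ cell decomposition, definable choice, and the inequality $\dim(\overline A\setminus A)<\dim A$ for nonempty definable $A$~\cite{vdD}. Two facts about families are also needed. For $A\subseteq\R\times\R^n$, write $A_t$ for its fiber at $t$.
\begin{itemize}
\item[(O1)] A definable function $g(t,x)$ that is continuous in $x\in\R^n$ for each $t$ is continuous on $(0,\tau)\times\R^n$ for some $\tau>0$~\cite[Chapter 6, \S2]{vdD}.
\item[(O2)] A definable $Z\subseteq\R\times\R^n$ whose fibers have empty interior is covered by finitely many graphs $w=G(t,z)$. Each graph has its own linear coordinates $x=(z,w)\in\R^{n-1}\times\R$, and $G:\R\times\R^{n-1}\to\R$ is definable and Lipschitz in $z$ with a constant independent of $t$.
\end{itemize}
Fact (O2) is the decomposition into L-regular cells with parameters~\cite[Section 1]{KP}. A $\Lambda$-Lipschitz function on a cell is extended to all $z$ by McShane's formula $\inf_u\,(G(t,u)+\Lambda|z-u|)$.

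\section{Germs of Solutions}\label{sec:germs}

This section shows that solutions have well-defined asymptotics at their initial point, even though they need not be definable. Fix an o-minimal $\mathcal R$ and write time explicitly. Let $f:(0,\tau)\times\R^n\to\R^n$ be definable, bounded, continuous, and $L$-Lipschitz in $x$. Let $\gamma$ solve $x'=f(t,x)$ on $(0,\tau)$. All limits and asymptotic notation refer to $t\to0^+$.

Say that $\gamma$ \emph{enters} $A$ if $(t,\gamma(t))\in A$ for all small $t>0$. Call $\gamma$ \emph{non-oscillating} if, for every definable $A$, it enters $A$ or the complement $A^c$. Let $K(\gamma)$ be the ring of germs of the functions $g(t,\gamma(t))$ with $g$ definable.

\begin{lemma}[Hardy field]\label{lem:hardy}
Let $\gamma$ be non-oscillating. Each germ in $K(\gamma)$ has constant sign, is $C^1$ with derivative in $K(\gamma)$, and has a limit in $[-\infty,\infty]$. If $a,c\in K(\gamma)$, $0\ne a\to0$, and $c=O(a)$, then
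\begin{equation}\label{eq:hardy}
 \lim c'/a'=\lim c/a,\qquad a'/a\to+\infty .
\end{equation}
\end{lemma}
\begin{proof}
Constant sign is immediate. Given $g$, the solution enters a $C^1$ cell $C$ on which $g$ is $C^1$. The derivative of $g(t,\gamma(t))$ is $d(g|_C)(1,f)$, a definable function of $(t,\gamma(t))$. So every germ is monotone and has a limit. The first part of~\eqref{eq:hardy} is l'H\^opital's rule. The second holds because $\log|a|\to-\infty$, so its derivative cannot be bounded above.
\end{proof}

The next proof compares $\gamma$ with the solution of a smaller ODE that slides along a given graph.

\begin{lemma}[Non-oscillation]\label{lem:nonosc}
Every such solution $\gamma$ is non-oscillating.
\end{lemma}
\begin{proof}
Use induction on $n$. The case $n=0$ is o-minimality. Let $A$ be definable. Its boundary has dimension at most $n$, so the fibers of the boundary have empty interior for small $t>0$. Cover this part of the boundary by graphs as in (O2). If $\gamma$ avoids each graph for small $t$, then it enters $A$ or $A^c$ by connectedness.

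Consider one graph $w=G(t,z)$. By (O1), $G$ is continuous for small $t>0$. The right-hand side of
\[
 z'=f_z(t,z,G(t,z))
\]
is definable, bounded, continuous, and Lipschitz in $z$. Picard iteration gives a solution $\zeta$ with $\zeta(0^+)=\gamma_z(0^+)$, which is non-oscillating by induction. Put $p=(\zeta,G(t,\zeta))$ and $E=\gamma-p$. Then
\begin{equation}\label{eq:height}
 \gamma_w-G(t,\gamma_z)=E_w+O(|E_z|).
\end{equation}
Here $E_z\to0$, and $E_w$ has a limit by Lemma~\ref{lem:hardy}. If that limit is nonzero, $\gamma$ avoids the graph.

Suppose now that $E\to0$. The germ $\nu=f_w(t,p)-p_w'$ lies in $K(\zeta)$, so it has constant sign. The integral $I(t)=\int_0^t\nu$ converges because $f$ is bounded and $p_w$ has a finite limit. Moreover,
\[
 E(t)=(0,I(t))+\int_0^t\big(f(s,\gamma(s))-f(s,p(s))\big)\,ds .
\]
Since $|I|$ is nondecreasing, Gr\"onwall's inequality gives $|E|\le e^{Lt}|I|$. Hence $E=(0,I)+O(t|I|)$. If $\nu\ne0$, then~\eqref{eq:height} equals $I\cdot(1+O(t))$, so $\gamma$ avoids the graph. If $\nu=0$, then $\gamma=p$ is a definable function of $(t,\zeta)$ and is non-oscillating because $\zeta$ is.
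\end{proof}

\section{Local Progress}

Lemma~\ref{lem:nonosc} says that a solution enters a tame set or its complement. This section shows how arithmetic determines which one, and how \dL{} proves it.

\subsection{Progress Certificates}

The simplest reason to enter $U$ is that $U$ contains a short cone around the direction of motion:
\[
 \Cone_f(U)\equiv\exists\varepsilon{>}0\;\forall s\,\forall v\,\Big(0<s<\varepsilon\land v_0=0\land\bigwedge_{i=1}^n|v_i|\le\varepsilon\to U\big(x+s(f(x)+v)\big)\Big).
\]

\begin{lemma}[Cone progress]\label{lem:cone}
The formula $x=y\land\Cone_f(U)\to\nx_fU$ derives.
\end{lemma}
\begin{proof}
Restate the cone assumption at $y$, where it is constant, and name its witness $\varepsilon$. Put
\[
 s=f_0\cdot(x_0-y_0),\qquad e=\varepsilon^2-s^2-\sum_i(f_i(x)-f_i(y))^2 .
\]
Initially $e>0$, so Cont gives $\dia{\ode{e>0}}\,x\ne y$. The terms $s$ and $\varepsilon s\pm(x_i-y_i-sf_i(y))$ vanish initially, and their Lie derivatives are nonnegative when $e>0$. By dI they stay nonnegative in this domain. Where $s=0$, this implies $x=y$. Where $s>0$, the cone assumption implies $U$. Thus $[\ode{e>0}](U\lor x=y)$ derives, and DR finishes the proof.
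\end{proof}

A solution that is tangent to the boundary of $U$ needs more than a cone. It is kept in a family of sets $F_\eta$ that shrink into $U$ as $\eta\to0$. The family only has to work inside an auxiliary set $W$.

\begin{definition}[Progress certificate]
Let $U,W,F_\eta$ be formulas, which may mention $y$, with $\eta$ not free in $U,W$. The formula $\Step_f(W,F,U)$ is the conjunction of:
\begin{itemize}
\item[(i)] $\forall\eta{>}0\;F_\eta(y)$,
\item[(ii)] $\forall\eta{>}0\;\forall x\,\big((W\lor x=y)\land F_\eta\to\Cone_f(F_\eta)\big)$,
\item[(iii)] $\forall\eta{>}0\;\forall x\,\big((W\lor x=y)\land\lnot F_\eta\to\Cone_{-f}(\lnot F_\eta)\big)$,
\item[(iv)] $\forall x\,\big(W\land(\forall\eta{>}0\;F_\eta)\to U\big)$.
\end{itemize}
A \emph{certificate of length $m$} for $U_0$ at $y$ consists of $U_1,\dots,U_m$ and $F^1,\dots,F^m$ such that
\begin{equation}\label{eq:cert}
 \Cone_f(U_m)(y)\land\bigwedge_{j=1}^m\Step_f(U_j,F^j,U_{j-1}).
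\end{equation}
\end{definition}

A certificate can always be lengthened, because $\Step_f(U,\mathit{true},U)$ holds.

\begin{lemma}[Progress step]\label{lem:step}
The formula $x=y\land\Step_f(W,F,U)\land\nx_fW\to\nx_fU$ derives.
\end{lemma}
\begin{proof}
Let $\alpha$ be the ODE $\ode{W\lor x=y}$. The assumptions (i)--(iv) are constant. For $\eta>0$, apply rI\& to the invariant $F_\eta$ of $\alpha$. Its premises follow from (ii) and (iii) by Lemma~\ref{lem:cone}. With (i), this gives $[\alpha]F_\eta$. Using V for $\eta\le0$ yields $\forall\eta\,[\alpha](\eta>0\to F_\eta)$, and the Barcan axiom yields $[\alpha]\forall\eta{>}0\,F_\eta$. By DW and (iv), $[\alpha](U\lor x=y)$ follows. Then DR turns $\nx_fW$ into $\nx_fU$.
\end{proof}

\subsection{Completeness for Local Progress}

A proof of invariance must treat all initial states at once. A tame set may become arbitrarily complicated as the initial state varies, so finding some certificate at each state is not enough. The next theorem provides certificates of one fixed shape.

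\begin{theorem}[Uniform certificates]\label{thm:cert}
From $n$, one can compute first-order formulas $U_1,\dots,U_{n+1}$ and $F^1,\dots,F^{n+1}$ over the ordered field with symbols for $f$ and $P$, and with parameter variables $a$ besides $x,y,\eta$, that have the following property.

Let $f$ be locally Lipschitz with $f_0=\pm1$, and let the restrictions of $f$ and $P$ to bounded boxes be definable in an o-minimal structure. If the solution from $y$ lies in $P$ at all small positive times, then for some real values of $a$ these formulas are a certificate for $U_0=P$ at $y$.
\end{theorem}
\begin{proof}[Proof Summary (Appendix~\ref{app:cert})]
Let $r(t)$ be the distance from the solution to the complement of the target. The induction is on the dimension of a definable set $S$ within distance $O(r)$ of the solution. First $S$ is moved to within $o(r)$. Then a tube around the part of $S$ that moves almost with the flow provides a step. If the edge of this part is within $O(r)$, it replaces $S$. Otherwise, staying away from the edge becomes the new target. In both cases the dimension drops.
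\end{proof}

\begin{definition}[Progress formula]
Substitute the terms $f$ and the formula $P$ into the formulas of Theorem~\ref{thm:cert}, form~\eqref{eq:cert}, and quantify $a$ existentially. The result is a first-order formula about $y$. The \emph{progress formula} $\Prog_f(P)$ is this formula stated about $x$.
\end{definition}

\begin{theorem}[Local progress completeness]\label{thm:lp}
In every term language, the following formula derives:
\begin{equation}\label{eq:lpsound}
 x=y\to\big(\Prog_f(P)\to\nx_fP\big).
\end{equation}
For tame $P$ in a tame language, the first-order formula
\begin{equation}\label{eq:dich}
 \Prog_f(P)\lor\Prog_f(\lnot P)
\end{equation}
is valid, and $x=y\to(\nx_fP\leftrightarrow\Prog_f(P))$ derives from it.
\end{theorem}
\begin{proof}
For~\eqref{eq:lpsound}, name the parameters $a$, apply Lemma~\ref{lem:cone}, and then apply Lemma~\ref{lem:step} $n+1$ times. For~\eqref{eq:dich}, restrict $f$ and $P$ to a closed box around the initial state, and extend $f$ by the nearest point retraction onto the box. By Lemma~\ref{lem:nonosc}, the solution enters $P$ or $\lnot P$. Theorem~\ref{thm:cert} gives the corresponding disjunct. Finally, $\lnot\Prog_f(P)$ gives $\nx_f\lnot P$ by~\eqref{eq:dich} and~\eqref{eq:lpsound}, and hence $\lnot\nx_fP$ by $\lnot\nx_\to$.
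\end{proof}

\begin{proposition}[Quantifiers are needed]\label{prop:qf}
There is a tame language with a symbol $h$ in which no semianalytic formula characterizes local progress into $h(x)>0$ along $x'=1$.
\end{proposition}
\begin{proof}
Take symbols for $h$ and its derivatives, and enumerate the semianalytic formulas $\phi_i(x)$. Build $h$ in stages, starting from $0$. At stage $i$, choose $a_i>a_{i-1}+1$ beyond all arguments at which a symbol was evaluated earlier. Evaluate $\phi_i(a_i)$ for the current $h$. This uses finitely many arguments, so some interval $(a_i,a_i+\varepsilon_i)$ with $0<\varepsilon_i<1$ contains none of them. Add $\pm b(x-a_i)\,b(a_i+\varepsilon_i-x)$ to $h$, with $b$ from Example~\ref{ex:tame} and the minus sign exactly if $\phi_i(a_i)$ is true. No evaluation made so far changes. The final $h$ is tame, and each $\phi_i$ gives the wrong answer at $a_i$.
\end{proof}

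\section{Tame Invariants}

Real induction now lifts the characterization of local progress to invariants.

\begin{theorem}[Tame invariant completeness]\label{thm:main}
Let $P,Q$ be tame formulas, for example semianalytic ones, in a tame term language. The following equivalence derives from two valid first-order formulas of the form~\eqref{eq:dich}:
\begin{equation}\label{eq:main}
\begin{aligned}
 \forall x\,(P\to[\ode{Q}]P)\;\leftrightarrow\;{}&\forall x\,\big(P\land Q\to\Prog_f(Q\to P)\big)\\
 {}\land{}&\forall x\,\big(\lnot P\land Q\to\Prog_{-f}(Q\to\lnot P)\big).
\end{aligned}
\end{equation}
Its ``$\leftarrow$'' direction derives outright, in every term language. Consequently, relative to arithmetic, \dL{} proves every true tame invariant and disproves every false one.
\end{theorem}
\begin{proof}
For ``$\leftarrow$'', apply rI\& and keep the right-hand side as a constant assumption. In the first premise,~\eqref{eq:lpsound} gives $\nx_f(Q\to P)$. Uniq combines this with the antecedent $\nx_fQ$. The combined domain implies $P\lor x=y$, so DW and DR give $\nx_fP$. The second premise is the same with $\lnot P$ and $-f$.

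For ``$\to$'', assume the left-hand side together with $P$, $Q$, and $\lnot\Prog_f(Q\to P)$, and introduce fresh $y$ with $x=y$. By~\eqref{eq:dich} for $Q\to P$ and by~\eqref{eq:lpsound},
\[
 \dia{\ode{(Q\land\lnot P)\lor x=y}}\,x\ne y .
\]
By DW and K, the postcondition may be replaced by $\lnot P$. Under the constant assumption $Q(y)$, the domain implies $Q$. So DR gives $\dia{\ode{Q}}\lnot P$, contradicting the left-hand side. This proves the first conjunct. The second follows in the same way after rewriting the left-hand side with rfl.

By soundness,~\eqref{eq:main} is valid. Its right-hand side is first-order, so either its universal closure or the negation of that closure is valid arithmetic. This yields the proof or the disproof.
\end{proof}

The equivalence~\eqref{eq:main} stays true for right-hand sides that are not smooth.

\begin{corollary}[Lipschitz invariance]\label{cor:dec}
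Let $\mathcal R$ be o-minimal with a decidable theory. Given parameter-free formulas of $\mathcal R$ defining sets $P,Q\subseteq\R^n$ and a locally Lipschitz $f:\R^n\to\R^n$, it is decidable whether $P$ is an invariant of $\ode{Q}$.
\end{corollary}
\begin{proof}
Add a clock. Solutions are $C^1$, so the formula of Lemma~\ref{lem:cone} is true. The other derivations above use no Lie derivatives. Their axioms rest on real induction and on existence, uniqueness, and reversal of solutions, which hold for locally Lipschitz $f$. Lemma~\ref{lem:nonosc} and Theorem~\ref{thm:cert} cover such $f$ as stated. So~\eqref{eq:main} is true, and its right-hand side is a computable sentence of $\mathcal R$.
\end{proof}

The corollary applies unconditionally to semialgebraic data, including fields built with $\min$, $\max$, and Euclidean norms. It applies to $\Rexp$ under Schanuel's conjecture~\cite{MW}.

\section{Smooth Functions}\label{sec:smooth}

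Conditions (S) and (P) suffice for soundness. This section shows that they do not suffice for completeness. The construction places infinitely many small regions so close to a solution that no finite amount of arithmetic determines whether the solution touches them.

Write $\exp_j$ for the $j$-fold iterate of $\exp$. Define $s_0=1/10$ and $1/s_{j+1}=\exp_{j+1}(1/s_j)$. For $\sigma\in\{0,1\}^{\mathbb N}$, put
\[
 t_n=s_{2n},\qquad v_n=\tan t_n+\sigma_n s_{2n+1},\qquad p_n^\sigma=(t_n,v_n),\qquad E^\sigma=\{p^\sigma_n:n\in\mathbb N\}.
\]
Let $\mathbf 1$ be the sequence of all ones.

\begin{lemma}[Indistinguishability]\label{lem:ind}
If a first-order sentence is true in $(\Rexp,E^{\mathbf 1})$, then it is true in $(\Rexp,E^\sigma)$ for every $\sigma$ that begins with sufficiently many ones.
\end{lemma}
\begin{proof}[Proof Summary (Appendix~\ref{app:ind})]
No arc of the tangent curve is definable in $\Rexp$, so a fixed definable set eventually ignores the perturbations $s_{2n+1}$. All other quantifiers reduce to quantifiers over $E^\sigma$, in a way that is independent of $\sigma$.
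\end{proof}

\begin{theorem}[Smooth incompleteness]\label{thm:inc}
There is a term language with finitely many function symbols, satisfying (S) and (P), in which the formula
\begin{equation}\label{eq:counter}
 P\to[t'=1,\;v'=1+v^2,\;w'=h_0(0,t,v)]P,\qquad P\equiv w>0\lor t=v=w=0,
\end{equation}
is valid but does not derive relative to arithmetic. This holds for every calculus with finite proofs that is sound for all smooth interpretations of the symbols obeying the same derivative identities.
\end{theorem}
\begin{proof}
The regions $O_n=\{(t,v):t_n<t<2t_n,\ v<v_n\}$ have disjoint closures. On $O_n$, put
\[
 u_0=1,\quad u_1=\frac1{t-t_n},\quad u_2=\frac1{2t_n-t},\quad u_3=\frac1{v_n-v},\quad X=\exp\big({-e^{s}}(u_1+u_2+u_3)\big).
\]
For $0\le i\le3$, let $h_i(s,t,v)=u_iX$ on these regions and $h_i=0$ elsewhere. The language has the symbols $h_0,\dots,h_3$, $\exp$, and the constant $\log3$. Each $\sigma$ gives an interpretation of it. These interpretations are defined in $(\Rexp,E^\sigma)$ by formulas that do not depend on $\sigma$.

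On $O_n$, each derivative of $h_i$ is $X$ times a polynomial in $e^s,u_1,u_2,u_3$ that is independent of $n$. The distance to the complement of $\bigcup_nO_n$ is $d=1/\max(u_1,u_2,u_3)$. So each derivative is $O(d^2)$, locally uniformly in $s$. This proves (S), with all derivatives zero outside the regions. Each first partial derivative is an integer combination of functions $u_iu_ju_lX$ and $e^su_iu_ju_lX$, and
\[
 u_iu_ju_lX=(h_ih_jh_l)(s-\log3,t,v).
\]
This proves (P), with the same terms for all $\sigma$.

Since $h_0\ge0$, the set $w>0$ is invariant. The solution from the origin has $v=\tan t$, which is increasing, so it meets $O_n$ exactly if $\sigma_n=1$. For $\sigma=\mathbf 1$, it therefore has $w>0$ at all positive times, and~\eqref{eq:counter} is valid. If $\sigma$ is eventually zero, it has $w=0$ at small positive times, and~\eqref{eq:counter} is not valid.

Fix the interpretation $\sigma=\mathbf 1$. A proof of~\eqref{eq:counter} would use finitely many valid first-order formulas. By Lemma~\ref{lem:ind}, they remain valid for some eventually zero $\sigma$. Soundness would make~\eqref{eq:counter} valid for that $\sigma$, a contradiction.
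\end{proof}

\section{Related Work}

\paragraph{Complete Rules for Invariants.}
Liu, Zhan, and Zhao~\cite{LZZ} decided semialgebraic invariance for polynomial ODEs, and Ghorbal and Platzer~\cite{GP} characterized algebraic invariants by~\eqref{eq:rank}. Platzer and Tan~\cite{PT} derived both in \dL{} and extended them to Noetherian functions. The axioms, and the reduction of invariance to local progress used in Theorem~\ref{thm:main}, are theirs. The exit set method of Ghorbal and Sogokon~\cite{GS} and its recent axiomatization by Panja and Platzer~\cite{PP} concern polynomial ODEs and also rely on finite rank. Platzer and Qian~\cite{PQ} prove completeness for open properties of compact polynomial initial value problems. The relative completeness theorems of~\cite{P12} use oracles for continuous or discrete dynamics, whereas the oracle here is first-order arithmetic.

\paragraph{Tame Geometry.}
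The passage from non-oscillation to Hardy fields in Lemma~\ref{lem:hardy} is standard. Le Gal, Matusinski, and Sanz~\cite{LMS} study it for ODEs in polynomially bounded structures under a regular separation hypothesis. Wu~\cite{Wu} proves non-oscillation with respect to the cells of a polytope decomposition for piecewise analytic fields. Estimating a distance function along the flow is the classical route to Nagumo's theorem~\cite{Nag}, and the tubes below adapt it. Comparing distances to sets of decreasing dimension is familiar from Lipschitz stratifications~\cite{HY}.

\paragraph{Sparse Predicates.}
Appendix~\ref{app:ind} adapts the fast sequences of Friedman and Miller~\cite{FM} and the test point argument of Benedikt and Libkin~\cite{BL} for restricting quantifiers to a predicate. The additional point needed here is independence of the perturbation $\sigma$.

\section{Conclusion}

Noetherian functions are not the limit of completeness for differential equation invariants. The same axioms are complete for all real analytic functions and for all tame smooth functions, because dimension supplies the finiteness that rank supplied before. Some hypothesis beyond smoothness is unavoidable. This article does not claim that tameness is necessary, or that the abstract condition (R) implies it. Where ranks exist, the quantifier-free formulas of~\cite{PT} remain preferable in practice.

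\appendix

\section{Uniform Certificates}\label{app:cert}

This appendix proves Theorem~\ref{thm:cert}. Translate $y$ to the origin, and reflect the clock if $f_0=-1$. Write points as $(t,x)\in\R\times\R^n$ and the ODE as $x'=f(t,x)$. On $B=[-1,1]^{1+n}$, the map $f$ is definable and $L$-Lipschitz for some $L\ge1$. The solution from the origin satisfies
\begin{equation}\label{eq:euler}
 \gamma(t)=tf(0,0)+O(t^2).
\end{equation}
Composing $f$ with the nearest point retraction onto $B$ leaves the germ of $\gamma$ unchanged. So Section~\ref{sec:germs} applies to $K=K(\gamma)$.

A \emph{curve in $A$} is a $p\in K^n$ that enters $A$. By definable choice, a definable condition on $(t,\gamma(t),p)$ that has a solution $p$ for each small $t$ is satisfied by some $p\in K^n$. For definable $A$, put
\[
 \delta_A(t,x)=\min(1,\operatorname{dist}(x,A_t)),\qquad d_A=\delta_A(t,\gamma(t))\in K .
\]
The notation $a\asymp c$ means $a=O(c)$ and $c=O(a)$, and $a\sim c$ means $a/c\to1$. For $r=0$, both $O(r)$ and $o(r)$ mean $0$.

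A set is \emph{uniformly definable} from given data if it is defined by a first-order formula over the ordered field with symbols for the data and with real parameters, where the formula depends only on the dimensions involved. The parameter values may depend on everything. Uniform definitions compose. A choice among finitely many is uniform, since one more parameter can select the case. Closures, distances, derivatives, and being locally a $C^1$ graph all have uniform definitions.

\subsection{Recentering}

\begin{lemma}[Recentering]\label{lem:center}
Let $S\subseteq B$ be closed and definable with $\dim S\le k$. Let $r\in K$ with $0<r\to0$ and $d_S=O(r)$. There is a set $T\subseteq B$, uniformly definable from $f$ and $S$, such that
\[
 \text{(a) }\dim T<k\text{ and }d_T=O(r),\qquad\text{or}\qquad\text{(b) }\dim T\le k\text{ and }d_T=o(r).
\]
\end{lemma}
\begin{proof}
Since $d_S\to0$, we have $k\ge1$. If $t^2=o(r)$, then the part of the line $x=tf(0,0)$ in $B$ satisfies (b) by~\eqref{eq:euler}. So assume $r=O(t^2)$. By~\eqref{eq:hardy}, $r'\to0$ and $r=o(r')$.

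\emph{Reduction to a graph.} Choose a curve $p$ in $S$ with $p-\gamma=O(r)$. The points of $S$ near which $S$ is not a $k$-dimensional $C^1$ manifold form a set of dimension less than $k$. If $p$ enters this set, (a) holds. Otherwise, the tangent space of $S$ at $(t,p)$ contains $(1,p')$, so it meets $\{0\}\times\R^n$ in a space of dimension $k-1$. The orthogonal projection onto that space has bounded entries in $K$, so the space converges. Choose orthogonal coordinates $x=(z,w)$, with $z\in\R^{k-1}$, in which the limit is $w=0$.

Let $M$ be the set of points near which $S$ is the graph of a $C^1$ map $w=G(t,z)$ with $\|\partial_zG\|<1$. Then $p$ is a curve in $M$. In the local coordinates $(t,z)$ on $M$, define
\[
 \nu=f_w-\partial_tG-\partial_zG\,f_z .
\]
Let $M^\circ$ be the set of points of $M$ near which $\nu$ is $C^2$ and each $\partial_{z_i}^2\nu_j$ has constant sign (possibly zero). It is open in $S$. By cell decomposition, $T_0=\overline M\setminus M^\circ$ has dimension less than $k$. If $d_{T_0}=O(r)$, then (a) holds. So assume $r=o(d_{T_0})$.

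\emph{Lifting segments.} Fix a constant $c$ and let $t$ be small. Take a point of $M_t$ within $cr$ of $\gamma(t)$, and a segment of length at most $cr$ in $z$-space that starts below it. This segment lifts to a path in $M_t^\circ$ within $3cr$ of $\gamma(t)$. Indeed, a partial lift is $\sqrt2$-Lipschitz, so it converges to a point of $\overline M$ within $3cr$ of $\gamma(t)$. That point is not in $T_0$, so it is in $M^\circ$ and the lift continues.

Lifting the segment from $p_z$ to $\gamma_z$ shows that $p$ can be replaced by a curve
\[
 p=(\gamma_z,\gamma_w-E)\text{ in }M^\circ,\qquad E=O(r).
\]
If $E=o(r)$, then $T=S$ satisfies (b). So assume that some component $a=E_j$ has $a\asymp r$.

\emph{Bounding the gradient of $\nu$.} Every curve $q$ in $M$ with $q-\gamma=O(r)$ satisfies
\[
 \nu(t,q)=(f_w(t,q)-q_w')-\partial_zG\,(f_z(t,q)-q_z').
\]
By~\eqref{eq:hardy}, it follows that $|\nu(t,q)|\le2|q'-\gamma'|+2L|q-\gamma|=O(r')$. Let $m(t)$ be the supremum of $|\nu|$ over the points of $M_t$ within $3cr$ of $\gamma(t)$. Choosing a curve $q$ among these points with $|\nu(t,q)|\ge\min(1,m/2)$ shows that $m=O(r')$.

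Now lift the segments from $\gamma_z$ to $\gamma_z\pm re_i$, starting at $p$, where $e_i$ is a coordinate vector. Along their union, $\nu_j$ is convex or concave, and bounded by $m$ if $c$ is large. Its derivative at the midpoint is therefore at most $2m/r$ in absolute value. Thus
\begin{equation}\label{eq:grad}
 \partial_z\nu_j(t,p)=O(r'/r).
\end{equation}

\emph{Recovering the scale.} On $M^\circ$, put $\mu=\partial_t\nu_j+\partial_z\nu_j\,f_z$, and put $\lambda=\nu_j^2/\mu$ where $\mu\ne0$. Since $\gamma'=f(t,p)+O(r)$, the chain rule and~\eqref{eq:grad} give
\[
 a'=\nu_j(t,p)+O(r),\qquad \tfrac{d}{dt}\,\nu_j(t,p)=\mu(t,p)+O(r').
\]
By~\eqref{eq:hardy}, $a'\asymp r'$, so $\nu_j(t,p)\sim a'$. Applying~\eqref{eq:hardy} to $a'$ gives $\frac{d}{dt}\nu_j(t,p)\sim a''$ and $r'=o(a'')$. Hence $\mu(t,p)\sim a''$ and $\lambda(t,p)\sim(a')^2/a''$.

The positive germ $|a|\,t^{-3/2}$ tends to $0$, so it is increasing. Therefore $\theta=a/a'$ satisfies $0<\theta\le2t/3$, and $\lim\theta'\in[0,2/3]$ by~\eqref{eq:hardy}. Since $aa''/(a')^2=1-\theta'$, it follows that $\lambda(t,p)\asymp a\asymp r$. So $E/\lambda(t,p)$ converges to a real vector $\xi$. The set
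\[
 T=B\cap\{(t,z,w+\lambda(t,z,w)\,\xi):(t,z,w)\in M^\circ,\ \mu(t,z,w)\ne0\}
\]
satisfies (b). In every case, the definition of $T$ uses only $f$, $S$, the coordinate change, $j$, and $\xi$, so it is uniform.
\end{proof}

\subsection{Tubes}

\begin{lemma}[Tube]\label{lem:tube}
Let $\gamma$ enter the definable set $U\subseteq B$, with $r=d_{U^c}\to0$ (possibly $r=0$). Let $S\subseteq B$ be closed and definable with $d_S=o(r)$. There are $T,W\subseteq B$ and $F$, uniformly definable from $f,U,S$, such that $\dim T<\dim S$, the formula $\Step_f(W,F,U)$ holds at the origin, and
\[
 \text{(a) }d_T=O(r),\qquad\text{or}\qquad\text{(b) }\gamma\text{ enters }W\text{ and }d_T=O(d_{W^c}).
\]
\end{lemma}
\begin{proof}
The function $\rho=\frac12\delta_{U^c}$ is $\frac12$-Lipschitz in $x$. By (O1), it is continuous on $(0,\tau)\times\R^n$ for some $0<\tau<1/(2L)$. Call $(t,p)\in S$ \emph{good} if $(t,p)\in U$ and, for every $\varepsilon>0$ and all sufficiently small $h>0$, there is $q\in S_{t+h}$ with $|q-p|\le\varepsilon$ and
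\begin{equation}\label{eq:good}
 |q-p-hf(t,p)|+(1+Lh)\,\rho(t,p)\le\rho(t+h,q)+\varepsilon h .
\end{equation}

Choose a curve $\pi$ in $S$ with $\pi-\gamma=o(r)$. It enters $U$, and the germ $\varrho=\rho(t,\pi)$ satisfies
\[
 |\pi'-f(t,\pi)|+L\varrho\le\varrho' .
\]
Indeed, for $r=0$ both sides vanish. For $r>0$ we have $\varrho\sim r/2$, so by~\eqref{eq:hardy} the left side is $o(r')$ while $\varrho'\sim r'/2>0$. Taking $q=\pi(t+h)$ shows that $(t,\pi(t))$ is good for small $t$.

Let $S_g$ be the set of good points. Put $C=\overline{S_g}$ and $T=C\cap\overline{S\setminus S_g}$. Each point of $T$ lies in $\overline A\setminus A$ for $A=S_g$ or for $A=S\setminus S_g$, so $\dim T<\dim S$. For $A\in\{C,T\}$, define the function
\[
 V_A(t,x)=\min\Big(1,\inf_{p\in A_t}\big(|x-p|-\rho(t,p)\big)\Big),
\]
which is $1$-Lipschitz in $x$. Put
\[
 W=B\cap\{0<t<\tau,\ V_C<V_T\},\qquad F_\eta=\{t\le0\}\cup\{V_C\le\eta(1+2Lt)\}.
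\]
These definitions are uniform, with parameters $L$ and $\tau$. At $(t,x)\in W$, compactness gives a $p\in C_t$ with $V_C(t,x)=|x-p|-\rho(t,p)$. Since $V_C<V_T$, the point $(t,p)$ is not in $T$. So it is good, and so are all points of $S$ near it.

\emph{The conditions at the origin.} We have $V_C(t,x)\le|x-\pi(t)|$ for small $t>0$, and $\pi\to0$. So $F_\eta$ contains a neighborhood of the origin. This proves (i), and also (ii) and (iii) at the origin.

\emph{Condition (ii) on $W$.} Let $(t,x)\in W\cap F_\eta$, with $p$ as above. Take $\varepsilon>0$ with $2\varepsilon\le L\eta(1-2Lt)$, and so small that the points $(t+h,q)$ in~\eqref{eq:good} are good for small $h$. For $|v|\le\varepsilon$ and small $h>0$,
\begin{align*}
 V_C\big(t+h,\,x+h(f(t,x)+v)\big)
 &\le(1+Lh)|x-p|+\varepsilon h+|q-p-hf(t,p)|-\rho(t+h,q)\\
 &\le(1+Lh)\,V_C(t,x)+2\varepsilon h\\
 &\le\eta\,(1+2L(t+h)).
\end{align*}
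So $F_\eta$ contains a forward cone at $(t,x)$.

\emph{Condition (iii) on $W$.} Since $C$ is compact and $\rho$ is continuous, $V_C$ is lower semicontinuous for $0<t<\tau$. The complement of $F_\eta$ is therefore open there.

\emph{Condition (iv).} If $(t,x)\in W$ lies in every $F_\eta$, then $|x-p|\le\rho(t,p)$. If $\rho(t,p)>0$, then $x\in U_t$ by the definition of $\rho$. Otherwise $x=p$, which is in $U_t$ because $(t,p)$ is good.

\emph{The alternative.} Suppose (a) fails. Then $d_T>0$ and $r=o(d_T)$. On the one hand, $V_C(t,\gamma)\le|\gamma-\pi|-\varrho\le0$. On the other hand, $\rho(t,p)\le(r+|\gamma-p|)/2$ for every $p$, so
\[
 V_T(t,\gamma)\ge(d_T-r)/2\ge d_T/3 .
\]
As $V_T-V_C$ is $2$-Lipschitz, $W_t$ contains the ball of radius $d_T/7$ around $\gamma(t)$ for small $t$. This is (b).
\end{proof}

\subsection{Induction on Dimension}

\begin{proof}[Proof of Theorem~\ref{thm:cert}]
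The following claim is proved by induction on $k$. \emph{If $\gamma$ enters the definable set $U\subseteq B$, and $S\subseteq B$ is definable with $\dim S\le k$ and $d_S=O(d_{U^c})$, then $U$ has a certificate of length $k$ that is uniformly definable from $f,U,S$.}

Put $r=d_{U^c}$. If $r$ is not $o(t)$, then $r\ge ct$ for some $c>0$. By~\eqref{eq:euler}, $\Cone_f(U)$ holds at the origin, which is a certificate of length $0$. This covers $k=0$, where $S$ is finite and $d_S=1$.

Now let $r=o(t)$, and replace $S$ by its closure. If $r=0$, then $d_S=o(r)$ already. If $r>0$, apply Lemma~\ref{lem:center}. In its case (a), the induction hypothesis applies to $(U,T)$. In its case (b), replace $S$ by $\overline T$. It remains to treat closed $S$ with $d_S=o(r)$, to which Lemma~\ref{lem:tube} applies. In its case (a), use the induction hypothesis for $(U,T)$. In its case (b), use it for $(W,T)$ and append the step from $W$ to $U$. There are finitely many cases, each uniform, and shorter certificates can be lengthened. This proves the claim.

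Take $U=P\cap B$, $S=B$, and $k=n+1$. The resulting certificate for $P\cap B$ is also one for $P$, since enlarging the target preserves (iv). The induction builds the formulas effectively from $n$.
\end{proof}

\section{Indistinguishability}\label{app:ind}

This appendix proves Lemma~\ref{lem:ind}, in the notation of Section~\ref{sec:smooth}. It uses two published results. First, $\Ranexp$ is o-minimal, and each of its definable functions $\R\to\R$ is eventually bounded by some $\exp_m$~\cite{DM}. Second, no restriction of $\sin$ to a nonempty open interval is definable in $\Rexp$ with parameters~\cite{Bia}. The same follows for $\tan$.

\begin{lemma}[Fast decay]\label{lem:fast}
For every $g:\R^l\to(0,\infty)$ definable in $\Ranexp$, there is $J$ such that $s_j<g(s_{j_1},\dots,s_{j_l})$ whenever $J\le j_1<\dots<j_l<j$.
\end{lemma}
\begin{proof}
For $l=0$ this says $s_j\to0$. For $l>0$, write $g=g(u,s)$ with $u\in\R^{l-1}$. Decompose $\R^{l-1}$ into cells, over each of which $g$ is continuous on a band $0<s<\beta(u)$ with $\beta$ definable, continuous, and positive. Identify a cell with some $\R^d$ by a definable homeomorphism. For small $s>0$, the minimum of $g(u,s)$ over the compact set $\{u:|u|\le1/s,\ 2s\le\beta(u)\}$ is a positive definable function of $s$. It exceeds $1/\exp_m(1/s)$ for some $m$ and all small $s$.

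Hence there are $m$ and a positive definable function $\tau$ with $g(u,s)>1/\exp_m(1/s)$ for $0<s<\tau(u)$. For large $J$, induction gives $s_{j_l}<\tau(s_{j_1},\dots,s_{j_{l-1}})$, and the definition of the sequence gives $s_j\le1/\exp_m(1/s_{j_l})$.
\end{proof}

From now on, ``definable'' means definable in $\Rexp$ with parameters, unless stated otherwise.

\begin{lemma}[Tails]\label{lem:tail}
For every definable $X\subseteq\R^m\times(\R^2)^k$, there is a definable $X^*\subseteq\R^m$ with this property. For each $a\in\R^m$, there is $N$ such that, for all $\sigma$ and all $N\le n_1<\dots<n_k$,
\[
 (a,p^\sigma_{n_1},\dots,p^\sigma_{n_k})\in X\iff a\in X^* .
\]
\end{lemma}
\begin{proof}
The case $k=0$ is trivial. For $k>0$, view $X$ as a family of plane sets $X_c$, indexed by $c\in\R^m\times(\R^2)^{k-1}$. Let $Y$ be the set of $c$ such that $(t,\tan t)\in X_c$ for all small $t>0$. It is definable by Theorem~\ref{thm:lp} for the ODE $t'=1,\ v'=1+v^2$.

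The boundary of $X_c$ meets the graph of $\tan$ over $[0,1]$ in finitely many points. Otherwise, by o-minimality of $\Ranexp$, a one-dimensional cell of the boundary would contain an arc of this graph, and that arc would be definable. So there are positive functions $\tau(c)$ and $\theta(c,t)$, definable in $\Ranexp$, such that
\[
 (t,\tan t+\varepsilon)\in X_c\iff c\in Y\qquad\text{whenever }0<t<\tau(c)\text{ and }0\le\varepsilon<\theta(c,t).
\]
For fixed $a$, the tuple $c=(a,p^\sigma_{n_1},\dots,p^\sigma_{n_{k-1}})$ is one of $2^{k-1}$ functions, definable in $\Ranexp$, of the numbers $s_{2n_i},s_{2n_i+1}$ with $i<k$. By Lemma~\ref{lem:fast}, $s_{2n_k}<\tau(c)$ and $s_{2n_k+1}<\theta(c,s_{2n_k})$ once $N$ is large. Thus $(c,p^\sigma_{n_k})\in X$ exactly if $c\in Y$. Apply the induction hypothesis to $Y$.
\end{proof}

A \emph{restricted formula} is a prefix of quantifiers ranging over the predicate $E$, followed by a definable matrix that does not mention $E$.

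\begin{lemma}[Restricted quantifiers]\label{lem:collapse}
Every first-order formula of $(\Rexp,E)$ is equivalent to one restricted formula simultaneously in all structures $(\Rexp,E^\sigma)$.
\end{lemma}
\begin{proof}
The atom $E(u)$ is equivalent to $\exists q{\in}E\;q=u$. Restricted formulas are closed under Boolean operations, up to prenexing. It remains to treat $\exists z\,\psi(a,z)$, where $\psi$ is restricted with matrix $\chi(a,z,q_1,\dots,q_k)$.

By o-minimality, there are finitely many definable functions $g(a,q)$ whose values include all boundary points of $\{z:\chi(a,z,q)\}$. Include $g=0$ among them. Let $D_a$ be the closure of the set of their values for $q\in(E^\sigma)^k$. The truth value of $\psi(a,\cdot)$ is constant on each component of $\R\setminus D_a$.

A point $\ell\in D_a$ is a limit of values $g(a,p^\sigma_{n_1},\dots,p^\sigma_{n_k})$. After passing to a subsequence, $g$ is fixed, the order and equality pattern of the indices is fixed, and each index is constant or tends to infinity. Let $\bar q$ collect the entries with constant index. Apply Lemma~\ref{lem:tail} to the condition $g<c$, with parameters $(a,\bar q,c)$ and with the other entries listed by increasing index without repetition. This gives
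\[
 \ell=\inf\{c:(a,\bar q,c)\in X^*\}.
\]
The right side, taken to be $0$ where it is infinite, is a definable function of $(a,\bar q)$. It depends on $g$ and the pattern, but not on $\sigma$. So there is a finite set $\mathcal G$ of definable functions, independent of $\sigma$, such that every point of $D_a$ has the form $g(a,q)$ with $g\in\mathcal G$ and $q\in(E^\sigma)^k$.

Each component of $\R\setminus D_a$ has at least one finite endpoint, and its finite endpoints lie in $D_a$. Hence, if $\psi(a,z)$ has a witness, it has one of the form $(g(a,q)+\tilde g(a,\tilde q))/2$ or $g(a,q)\pm1$, with $g,\tilde g\in\mathcal G$ and $q,\tilde q\in(E^\sigma)^k$. Substituting these expresses $\exists z\,\psi$ as a finite disjunction of restricted formulas.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ind}]
By Lemma~\ref{lem:collapse}, the sentence may be taken to be restricted, with matrix $X\subseteq(\R^2)^k$. It suffices to find $N$ such that, whenever $\sigma$ begins with $N$ ones,
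\[
 (p^\sigma_{n_1},\dots,p^\sigma_{n_k})\in X\iff(p^{\mathbf 1}_{n_1},\dots,p^{\mathbf 1}_{n_k})\in X\qquad\text{for all }n_1,\dots,n_k .
\]
Use induction on $k$, the case $k=0$ being trivial. Apply Lemma~\ref{lem:tail} with $m=0$ to each order and equality pattern of the indices. This gives $N_0$ such that the equivalence holds for all $\sigma$ when all indices are at least $N_0$. For each position $i$ and each $n<N_0$, substituting $p^{\mathbf 1}_n$ at position $i$ gives a definable set with $k-1$ arguments. Take $N\ge N_0$ large enough for these finitely many sets.
\end{proof}

\end{document}
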